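\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\def\Spec{\mathrm{Spec}}
\def\Om{\Omega}
\def\ra{\rightarrow}
\def\s{\sigma}
\def\f{\varphi}
\def\m{\mathfrak{m}}
\def\Q{\mathbf{Q}}
\def\RG{\mathbf{R}\Gamma}
\def\Ro{R^{\circ}}
\def\cU{\mathcal{U}}

\title{The Hyodo-Kato theorem for rational homotopy types
via the Gauss-Manin connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Fix a complete discrete valuation ring $A$ whose fraction field $F$ has
characteristic zero and whose residue field $k$ is perfect of
characteristic $p>0$. Put $W=W(k)$ and $K=W[1/p]$, and give $A$ the log
structure of its non-zero elements. Throughout, $X$ is a fine saturated
log scheme, proper and smooth over $A$, whose special fiber $Y$ is of
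Cartier type (\cite{HK} 2.12). Its generic fiber is written $X^*$. To a
uniformizer $\pi$ of $A$, Hyodo and Kato (\cite{HK} Theorem 5.1) attach
isomorphisms
$$\rho_{\pi}: H^i_{cr}(Y/W)\otimes_W F\simeq H^i_{DR}(X^*).$$

The two sides come from commutative differential graded algebras
(CDGA's), the crystalline and De Rham rational homotopy types
$A_{cr}(Y)$ and $A_{DR}(X^*)$ of \cite{KH1}. The purpose of this paper is
to give a short proof of the following theorem of Kim and Hain
\cite{KH2}.

\begin{thm}
In the homotopy category of CDGA's over $F$ there is an isomorphism
$$A_{cr}(Y)\otimes_K F\simeq A_{DR}(X^*)$$
which induces $\rho_{\pi}$ on cohomology.
\end{thm}

There is no restriction on $p$ or on the ramification of $A$, and $X$
need not be semi-stable. The cohomological theorem is not assumed; it is
reproved on the way. As in \cite{KH2}, one obtains a comparison of
unipotent fundamental groups.

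\begin{cor}
Suppose that $X$ is connected, and let $x$ be an $A$-point of $X$ with
fibers $x^*$ and $y$. Then the pro-unipotent $F$-groups
$\pi_1^{cr}(Y,y)\otimes_K F$ and $\pi_1^{dr}(X^*,x^*)$ are isomorphic.
\end{cor}

The proof imitates a fact from topology: the fibers of a fibration over a
connected base all have the same homotopy type, and if the monodromy on
cohomology is unipotent, a model for the fiber can be computed from forms
on the total space and the base. Here the base is a $p$-adic disc with
coordinate $t$ and ring of functions $R$. Crystalline cohomology provides
a CDGA $C$ over $R$ whose fibers at $t=0$ and $t=\pi$ are the two
homotopy types. If $C$ is computed from embeddings into affine spaces,
then $t\,\partial/\partial t$ acts on it as a derivation $\nabla$.
Dwork's trick shows that $\nabla$ is unipotent on cohomology. We enlarge
$R$ to a polynomial ring $P$ in which every element has a primitive, and
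take the De Rham complex $M$ of $\nabla$ on $C\otimes_R P$. This is a
CDGA over $K$, and it maps to both fibers by evaluation. These two maps
give the isomorphism of the theorem.

Let us compare this with earlier work. Kim and Hain carry out the passage
to the limit along Frobenius on the algebras themselves. This requires
torsion estimates modulo $p^n!$, twisted inverse limits and mapping
telescopes, followed by a separate argument for the ramification.
Beilinson (\cite{Be} 1.13--1.16) derives the Hyodo-Kato isomorphism for
complexes from Dwork's trick, through an equivalence between derived
categories of Frobenius crystals and of $(\f,N)$-modules. To reach
Theorem 1 that way, one must carry homotopy coherent products across the
equivalence and then make them strict. Binda and Saito \cite{BS} prove a
finer, integral comparison of $E_{\infty}$-algebras, using saturated De
Rham-Witt complexes and animated log rings. Binda, Gallauer and Vezzani
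\cite{BGV} give a construction through rigid analytic motives. The
construction closest to ours is that of Ertl and Yamada \cite{EY} in the
semi-stable case. They develop log rigid cohomology for non-adic weak
formal schemes, adjoin $\log t$ to the forms on a dagger space over the
open unit disc, and define their Hyodo-Kato map by evaluation.

The simplification here is that Frobenius is needed only on the
individual cohomology groups, where it is a matrix. The whole passage
from cohomology groups to algebras is Proposition 1, whose proof is one
long exact sequence. No higher homotopies and no analytic geometry occur.

The ingredients have a history. Lemma 1 is standard, and is proved only
to make plain how little it contains. Lemma 3 is Dwork's trick
(\cite{Kz} 3.1), in a form known from \cite{Br} and \cite{Be}. The
adjunction of $\log t$ to an algebra of forms comes from the theory of
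limit mixed Hodge structures \cite{Ha} and is used for the monodromy
operator in \cite{KH1}. Gauss-Manin connections on rational homotopy
types are due to Navarro Aznar \cite{NA2}. Lemma 2 is the classical
adjunction of primitives in differential algebra, $P$ being an abstract
version of Chen's ring of iterated integrals \cite{Ch}, and Proposition 1
is an elementary form of the Eilenberg-Moore theorem. Our contribution is
the observation that they suffice for Theorem 1.

The isomorphism we construct involves the choice of $\pi$ and of $P$,
both of which are independent of $X$. We do not study the effect of
changing them, and we compare our isomorphism with earlier ones only on
cohomology.

As for conventions, smoothness, differential forms and divided power
envelopes are meant in the logarithmic sense, and CDGA's are
non-negatively graded. Following \cite{KH2}, we call two CDGA's
{\em quasi-equivalent} if they are isomorphic in the homotopy category.

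\section{Brief review}
This section collects what we need about crystalline cohomology and the
two homotopy types.

Fix $\pi$ and put $e=[F:K]$, so that $t\mapsto \pi$ identifies
$k[t]/(t^e)$ with $A/p$. The $p$-adically completed divided power
envelope of $W[t]\ra A/p$ is
$$\Ro=\Big\{\sum_{m\geq 0} a_m\frac{t^m}{\lfloor m/e\rfloor !}\ :\
a_m\in W,\ a_m\ra 0\Big\}.$$
We use three divided power bases, $\Ro\ra A/p$, $W\ra k$ and $A\ra A/p$,
with the log structures attached to $1\mapsto t$, $1\mapsto 0$ and
$1\mapsto\pi$ respectively. Evaluation at $0$ and at $\pi$ gives maps of
bases $\Ro\ra W$ and $\Ro\ra A$. A third map $\s:\Ro\ra\Ro$ is the
Frobenius on $W$ and sends $t$ to $t^p$. Put $X'=X\otimes_A A/p$. Being
of Cartier type is a condition on the log structures modulo units, so it
passes from $Y$ to $X'$ and to local liftings of $X'$ over $\Ro/p$.

The Thom-Whitney algebra $s_{TW}(B^{\bullet})$ of a cosimplicial CDGA
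over $K$ consists of the compatible sequences in
$\prod_n \Om(\Delta^n)\otimes_K B^n$, where $\Om(\Delta^n)$ is the
algebra of polynomial forms on the $n$-simplex. It is a CDGA. Integration
is a quasi-isomorphism from it to the simple complex $s(B^{\bullet})$,
natural for $K$-linear maps of cosimplicial complexes (\cite{NA1} Theorem
2.14).

An {\em embedding system} for $Y$ or $X'$ over one of our bases is an
\'etale hypercovering together with a closed immersion into a simplicial
smooth formal log scheme $Z_{\bullet}$ over that base. All our
hypercoverings will have affine terms. Let $D_n$ be the coordinate ring
of the $p$-adically completed divided power envelope in degree $n$, and
$\Om_{Z_n}$ the forms relative to the base. Then
$s(D_{\bullet}\otimes\Om_{Z_{\bullet}})$ computes crystalline cohomology,
compatibly with maps of embedding systems and of bases (\cite{HK}
2.18--2.20). We call
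$$s_{TW}(D_{\bullet}\otimes\Om_{Z_{\bullet}}\otimes\Q)$$
the {\em algebra of the embedding system}.

The homotopy types $A_{cr}(Y)$ and $A_{DR}(X^*)$ are defined by applying
$s_{TW}$ to the sections of Godement resolutions, of the De Rham-Witt
complex of $Y$ (passing to the limit and inverting $p$) and of
$\Om_{X^*/F}$ respectively. We need only the following descriptions, from
\cite{KH1} sections 3, 4 and 7.
\begin{itemize}
\item[(i)] $A_{cr}(Y)$ is quasi-equivalent to the algebra of any
embedding system for $Y$ over $W$.
\item[(ii)] If $U_{\bullet}$ is an \'etale hypercovering of $X$, then by
formal GAGA $A_{DR}(X^*)$ is quasi-equivalent to the algebra of the
embedding system $U_{\bullet}\otimes A/p\subset\hat U_{\bullet}$ over
$A$, where the hat denotes $p$-adic completion.
\end{itemize}
In \cite{KH1} a Godement resolution is also inserted into the algebra of
an embedding system. On affine terms the inclusion of the global sections
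into those of that resolution is a multiplicative quasi-isomorphism, so
we leave it out.

Finally, we need finiteness, base change and the Frobenius isogeny
(compare \cite{Ka1} 6.10, \cite{HK} 2.24 and \cite{Be} section 1).

\begin{lem}
Let $E=\RG_{cr}(X'/\Ro)$.
\begin{itemize}
\item[(a)] $E$ is a perfect complex of $\Ro$-modules.
\item[(b)] The maps $E\otimes^L_{\Ro}W\ra\RG_{cr}(Y/W)$ and
$E\otimes^L_{\Ro}A\ra\RG_{cr}(X'/A)$ are isomorphisms.
\item[(c)] The Frobenius $L\s^*E\ra E$ becomes an isomorphism when $p$
is inverted.
\end{itemize}
\end{lem}
{\em Proof.} An affine open subset of $X'$ has a smooth formal lifting
$\cU$ over $\Ro$ (\cite{Ka1} 3.14, \cite{Be} 1.1). Modulo $p^n$, the De
Rham complex of $\cU$ is a bounded complex of flat $\Ro/p^n$-modules
which computes crystalline cohomology (\cite{Ka1} 4.5, 6.4). So
crystalline cohomology modulo $p^n$ commutes with derived base change for
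affine open subsets, and by Mayer-Vietoris for $X'$.

The Frobenius of $\Ro/p$ kills the divided power ideal, so it factors
through a map $A/p\ra\Ro/p$. The Frobenius twist of $\cU/p$ is therefore
an open subset of $X'\otimes_{A/p}\Ro/p$, whatever the lifting. The
Cartier isomorphism (\cite{Ka1} 4.12) is functorial, and thus identifies
the $i$-th crystalline cohomology sheaf of $X'$ over $\Ro/p$ with
$\Om^i_{X'/(A/p)}\otimes_{A/p}\Ro/p$. The derived global sections of
these sheaves are perfect, because $X'$ is proper and flat over $A/p$.
Hence $\RG_{cr}(X'/(\Ro/p))$ is perfect. It follows that the derived
limit $E$ is perfect and that $E\otimes^L\Ro/p^n$ is the cohomology over
$\Ro/p^n$ (\cite{St} Tag 09AW). This is (a). We may now pass to the limit
in the base change isomorphisms. This gives (b), and identifies $L\s^*E$
with the cohomology of the Frobenius twist of $X'$.

By Mayer-Vietoris again, (c) reduces to a statement about $\cU$. Lift the
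relative Frobenius of $\cU/p$ to $g:\cU\ra\s^*\cU$, and let $\Om$ and
$\Om'$ be the global forms on $\cU$ and $\s^*\cU$. On $i$-forms we can
write $g^*=p^i\psi$, which factors $g^*$ as
$$(\Om',d)\stackrel{p^i}{\longrightarrow}(\Om',pd)
\stackrel{\psi}{\longrightarrow}(\Om,d).$$
The first map is bijective once $p$ is inverted. The second induces the
Cartier isomorphism modulo $p$. Both complexes being $p$-adically
complete and torsion-free, it is a quasi-isomorphism. \hfill$\Box$

\section{Unipotent connections}
In this section $K$ may be any field of characteristic zero. Let $R$ be a
commutative $K$-algebra with a derivation $\delta$ such that
$\ker\delta=K$ and $1\notin\delta R$.

\begin{lem}
There is a polynomial ring $P$ over $R$, in a possibly infinite set of
variables, and an extension of $\delta$ to a surjective derivation of $P$
with kernel $K$. One of the variables, $\ell$, satisfies $\delta\ell=1$.
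\end{lem}
{\em Proof.} Let $Q$ be any commutative $K$-algebra with a derivation
$\delta$ whose kernel is $K$. Choose $b_{\alpha}\in Q$ whose classes form
a $K$-basis of $Q/\delta Q$, and put
$$Q^+=Q[(x_{\alpha})],\qquad \delta x_{\alpha}=b_{\alpha}.$$
Then $Q\subset\delta Q^+$. We claim that the kernel of $\delta$ on $Q^+$
is still $K$. If not, it contains a polynomial $f=f_n+f_{n-1}+\cdots$ of
degree $n\geq 1$, where $f_j$ is homogeneous of degree $j$. Write
$\delta'$ for $\delta$ applied to the coefficients alone. In degrees $n$
and $n-1$, the equation $\delta f=0$ reads
$$\delta' f_n=0,\qquad
\delta' f_{n-1}+\sum_{\alpha}b_{\alpha}
\frac{\partial f_n}{\partial x_{\alpha}}=0.$$
By the first equation, $f_n$ has its coefficients in $K$. Reducing the
coefficients of the second modulo $\delta Q$, we find that every
$\partial f_n/\partial x_{\alpha}$ is zero. In characteristic zero this
forces $f_n=0$, a contradiction.

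Now let $P$ be the union of $R\subset R^+\subset R^{++}\subset\cdots$,
taking $1$ to be one of the $b_{\alpha}$ at the first step. \hfill$\Box$
\medskip

A {\em connection} on an $R$-module $H$ is an additive map
$\nabla:H\ra H$ with $\nabla(fh)=\delta(f)h+f\nabla h$. A connection on a
CDGA $C$ over $R$ is a connection on the underlying module which is a
derivation of degree zero and commutes with $d$. It induces a connection
on each $H^i(C)$.

\begin{prop}
Let $C$ be a CDGA over $R$ with a connection $\nabla$. Suppose that for
each $i$ we have $H^i(C)=V^i\otimes_K R$, where $V^i$ is a
$\nabla$-stable $K$-subspace on which $\nabla$ is nilpotent. Then there
is a map $\mu:M\ra C$ of CDGA's over $K$ which sends each $H^i(M)$
isomorphically onto $V^i$.
\end{prop}
{\em Proof.} Let $B=C\otimes_R P$, with the differential $d\otimes 1$ and
the derivation $\nabla\otimes 1+1\otimes\delta$, which we again call $d$
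and $\nabla$. Adjoin an exterior generator $\theta$ of degree one:
$$M=B\oplus\theta B,\qquad d_M(a+\theta b)=da+\theta(\nabla a-db).$$
Since $\nabla$ is a derivation commuting with $d$, this is a CDGA over
$K$. Setting $\theta$ and all the variables of $P$ equal to zero defines
a map of CDGA's $\mu:M\ra B\ra C$.

The subcomplex $\theta B$ of $M$ gives a long exact sequence
$$H^{i-1}(B)\stackrel{\nabla}{\longrightarrow}H^{i-1}(B)
\longrightarrow H^i(M)\longrightarrow
H^i(B)\stackrel{\nabla}{\longrightarrow}H^i(B).$$
As $P$ is free over $R$, we have $H^i(B)=V^i\otimes_K P$. On this module
$\nabla=N\otimes 1+1\otimes\delta$, where $N=\nabla|V^i$ is nilpotent, so
$$\nabla=\exp(-\ell N)\circ(1\otimes\delta)\circ\exp(\ell N).$$
By Lemma 2, $\nabla$ is surjective on every $H^i(B)$, with kernel
$\exp(-\ell N)V^i$. Hence $H^i(M)$ maps isomorphically onto this kernel.
Setting the variables equal to zero takes $\exp(-\ell N)v$ to $v$.
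\hfill$\Box$
\medskip

In other words, $M\otimes_K R\ra C$ is a quasi-isomorphism: the family of
homotopy types $C$ is constant.

\section{Proof of theorem}
From now on $R=\Ro[1/p]\subset K[[t]]$ and $\delta=t\,d/dt$. Let $\m$ be
the ideal of $R$ of series without constant term. We have $\ker\delta=K$
and $\delta R\subset\m$, so section 3 applies.

We first construct the algebra $C$. Choose an \'etale covering $U\ra X$,
with $U$ affine, on which the log structure is generated by finitely many
global sections. These sections, together with generators of the
$A$-algebra $\mathcal{O}(U)$ and the assignment $t\mapsto\pi$, define a
closed immersion
$$U\hookrightarrow Z=\Spec\, W[t,u_1,\ldots,u_a,v_1,\ldots,v_b],$$
where the log structure of $Z$ is generated by $t$ and the $u_j$. Let
$S=\Spec\, W[t]$, with log structure generated by $t$. Let $U_n$ and
$Z_n$ be the $(n+1)$-fold fiber products of $U$ over $X$ and of $Z$ over
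$S$. Since $X$ is separated, $U_n$ is affine and $U_n\ra Z_n$ is a closed
immersion. Each $Z_n$ is again an affine space, with coordinates $t$ and
$n+1$ copies of the $u$'s and $v$'s.

Let $D_n$ be the ring of the completed divided power envelope of
$U_n\otimes A/p$ in $Z_n$. By the universal property of $\Ro$, it is an
$\Ro$-algebra and is also the envelope, relative to $\Ro$, in the base
change of $Z_n$ to $\Ro$. We thus have an embedding system for $X'$ over
$\Ro$. Its algebra is
$$C=s_{TW}(D_{\bullet}\otimes\Om_{Z_{\bullet}/S}\otimes\Q).$$
Let $C_0$ be the algebra of the embedding system
$U_{\bullet}\otimes k\subset Z_{\bullet}|_{t=0}$ over $W$, and $C_{\pi}$
that of $U_{\bullet}\otimes A/p\subset\hat U_{\bullet}$ over $A$. By (i)
and (ii) they represent $A_{cr}(Y)$ and $A_{DR}(X^*)$. Restriction of
forms gives maps of CDGA's
$$C_0\longleftarrow C\longrightarrow C_{\pi}$$
lying over the evaluation maps $K\leftarrow R\ra F$.

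The commuting logarithmic vector fields $t\,\partial/\partial t$,
$u\,\partial/\partial u$ and $\partial/\partial v$ on $Z_n$ act on $D_n$
by derivations, through the canonical integrable connection on a divided
power envelope (\cite{Ka1} section 6). Let $\nabla$ be
$t\,\partial/\partial t$, acting on relative forms through their
coefficients with respect to the $d\log u$ and $dv$. It commutes with
$d$. It also commutes with the cosimplicial maps, which fix $t$ and only
relabel the other coordinates. So it defines a connection on the CDGA
$C$.

Raising all coordinates to the $p$-th power, with the Frobenius on $W$,
gives an endomorphism of $Z_{\bullet}$ lifting the absolute Frobenius. It
induces the $\s$-linear crystalline Frobenius $\f$ on $H^i(C)$, and the
chain rule gives $\nabla\f=p\f\nabla$.

It remains to check the hypothesis of Proposition 1. This is the role of
Dwork's trick.

\begin{lem}
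Let $H$ be a finitely generated $R$-module with a connection $\nabla$ and
a $\s$-linear map $\f$. Suppose that $\nabla\f=p\f\nabla$ and that $\f$
induces an isomorphism $\s^*H\simeq H$. Then $H=V\otimes_K R$ for a
$K$-subspace $V$ such that $\f V=V$, $\nabla V\subset V$, and $\nabla$ is
nilpotent on $V$.
\end{lem}
{\em Proof.} The ring $R$ is a Banach algebra with unit ball $\Ro$, and
$\s$ does not increase norms. For $m\geq 1$, the integer
$\lfloor mp^n/e\rfloor !/\lfloor m/e\rfloor !$ is divisible by
$\lfloor (p^n-1)/e\rfloor !$, whose $p$-adic valuation grows
exponentially with $n$. Hence
\begin{equation}
c^n\,\|\s^n(f)\|\ra 0\qquad\mbox{for all $f\in\m$ and all $c>0$.}
\end{equation}

We first show that $H$ is free, by the usual Fitting ideal argument for
Frobenius modules. Let $h_1,\ldots,h_r$ lift a basis of $H/\m H$. By
Nakayama's lemma, $H/\sum Rh_j$ is killed by some $f\in 1+\m$. Pulling
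back by $\s^n$, we see that $H/\sum R\f^n(h_j)$ is killed by $\s^n(f)$,
which by (1) is a unit for large $n$. So $H$ has $r$ generators. They
reduce to a basis of $H/\m H$, so the ideal $J$ generated by the
coefficients of all relations among them lies in $\m$. Now $J$ is the
$(r-1)$-st Fitting ideal of $H$, and Fitting ideals commute with base
change, so $J=\s(J)R$. Therefore $J\subset t^{p^n}K[[t]]$ for all $n$.
Thus $J=0$ and $H$ is free.

Let $\Phi\in GL_r(R)$ be the matrix of $\f$ in some basis, and put
$$\Phi_0=\Phi(0),\qquad G_n=\Phi\,\s(\Phi)\cdots\s^{n-1}(\Phi),\qquad
T_n=G_n\,G_n(0)^{-1}.$$
Then
\begin{align*}
T_{n+1}-T_n&=G_n\;\s^n(\Phi\Phi_0^{-1}-1)\;G_n(0)^{-1},\\
T_{n+1}^{-1}-T_n^{-1}&=G_n(0)\;\s^n(\Phi_0\Phi^{-1}-1)\;G_n^{-1}.
\end{align*}
The norms of the outer factors grow at most exponentially, so both
differences tend to zero by (1). Hence $T_n$ converges to some
$T\in GL_r(R)$. From $T_{n+1}=\Phi\,\s(T_n)\Phi_0^{-1}$ we get
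$T^{-1}\Phi\,\s(T)=\Phi_0$. After changing the basis by $T$, then, $\f$
has the constant matrix $\Phi_0$. Let $V$ be the $K$-span of the new
basis.

The matrix $N$ of $\nabla$ in this basis satisfies
$$N=p\,\Phi_0\,\s(N)\,\Phi_0^{-1}.$$
So does $N-N(0)$, which must vanish because $\s$ multiplies the order of
vanishing at $t=0$ by $p$. Thus $N$ is constant and $\nabla V\subset V$.
By the same equation, the coefficients of the characteristic polynomial
$z^r+c_1z^{r-1}+\cdots+c_r$ of $N$ satisfy $c_j=p^j\s(c_j)$. Comparing
valuations gives $c_j=0$, so $N$ is nilpotent. \hfill$\Box$
\medskip

By Lemma 1, $C\simeq E[1/p]$ is a perfect complex over $R$ and Frobenius
gives an isomorphism $L\s^*C\simeq C$. We show by descending induction on
$i$ that Lemma 3 applies to $H^i(C)$, which is zero for large $i$.
Suppose it applies for all $j>i$, so that these $H^j(C)$ are free.
Choosing cocycles to represent bases, we obtain
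$$C\simeq\tau_{\leq i}C\oplus\bigoplus_{j>i}H^j(C)[-j]$$
in the derived category of $R$-modules. The summand $\tau_{\leq i}C$ is
perfect, so its top cohomology $H^i(C)$ is finitely generated. The
decomposition also shows that $H^i(L\s^*C)=\s^*H^i(C)$, so that $\f$
induces $\s^*H^i(C)\simeq H^i(C)$. This completes the induction.

Thus $H^i(C)=V^i\otimes_K R$ for every $i$, with $V^i$ as in Lemma 3. All
these modules being free, Lemma 1 (b) says that the restriction maps
induce isomorphisms
\begin{equation}
V^i\simeq H^i(C_0),\qquad V^i\otimes_K F\simeq H^i(C_{\pi}).
\end{equation}
Proposition 1 supplies a map of CDGA's $\mu:M\ra C$ that identifies
$H^i(M)$ with $V^i$. Composing it with the two restriction maps, we
obtain maps of CDGA's over $F$
\begin{equation}
C_0\otimes_K F\longleftarrow M\otimes_K F\longrightarrow C_{\pi},
\end{equation}
and both are quasi-isomorphisms by (2). Therefore $A_{cr}(Y)\otimes_K F$
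and $A_{DR}(X^*)$ are quasi-equivalent.

On cohomology, (3) is the $F$-linear extension of
$$H^i(C_0)\simeq V^i\subset H^i(C)\ra H^i(C_{\pi}),$$
that is, of a $K$-linear Frobenius-equivariant section of
$H^i(C)\ra H^i(C_0)$ followed by evaluation at $\pi$. The map
$\rho_{\pi}$ is obtained from such a section in the same way (\cite{HK}
section 5; see also the introduction of \cite{BS}). There is only one
such section. Indeed, in a basis of $V^i$ the difference of two of them
is a matrix $L$ with entries in $\m$ and $L=\Phi_0\,\s(L)\Phi_0^{-1}$,
and the order of vanishing at $t=0$ shows again that $L=0$. So (3)
induces $\rho_{\pi}$, and the theorem is proved. \hfill$\Box$
\medskip

{\bf Remark:} The variable $\ell$ plays the part of $\log t$, and
$\theta$ that of $d\log t$. The other variables of $P$ are there because
integration does not preserve $R$. For instance,
$\sum_j p^jt^{p^j}/\lfloor p^j/e\rfloor !$ has no primitive in $R[\ell]$.
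Since the missing primitives are adjoined as indeterminates, no question
of their convergence at $t=\pi$ arises.
\medskip

{\em Proof of Corollary 1.}

The scheme $X$ is log regular, hence normal (\cite{Ka2} 8.2 and 4.1). So
$X^*$ is integral and proper and has a rational point, and
$H^0_{DR}(X^*)=F$. By Theorem 1 and \cite{Su}, the algebras
$A_{cr}(Y)\otimes_K F$ and $A_{DR}(X^*)$ receive multiplicative
quasi-isomorphisms from one and the same minimal algebra $\mathcal{M}$.
Since $\mathcal{M}^0=F$, this algebra has only one augmentation, so the
two maps respect the augmentations defined by $y$ and $x^*$. Each
fundamental group is by definition the spectrum of the Hopf algebra $H^0$
of the bar construction on the corresponding augmented algebra
\cite{KH1}. The bar construction preserves quasi-isomorphisms and
commutes with extension of the ground field, and the corollary follows.
\hfill$\Box$

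\end{document}
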